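\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathbf e_2}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[One temperature snapshot determines B\'enard convection]{A single temperature snapshot determines the 2D and 3D B\'enard convection in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
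We consider the B\'enard problem in a two- or three-dimensional rectangular box with rigid walls, heated from below and insulated at the sides, with the fluid initially nowhere hotter than the lower plate. We prove that the temperature on an arbitrarily small open set, at one positive instant, determines the velocity and the temperature of a strong solution everywhere and at all times. The Rayleigh number, the Prandtl number and the aspect ratios are arbitrary. Charney conjectured that the history of the temperature determines the flow; for this model no history is needed. It follows that the state on the two-dimensional global attractor is a continuous function of finitely many simultaneous thermometer readings. This gives a nudging algorithm that uses only current temperature readings and converges at an exponential rate.
\end{abstract}

\maketitle

{\bf MSC Subject Classifications:} 35Q30, 35R30, 35B60, 93C20, 76R10.

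{\bf Keywords:} Data assimilation, B\'enard convection, Charney's conjecture, determining nodes, unique continuation at corners and edges.

\section{Introduction}\label{intro}

A forecast needs initial values for every state variable, while in practice some of the variables are not observed at all. Charney, Halem and Jastrow \cite{CHJ} proposed that a long enough record of one variable can replace the missing ones. Their suggestion that the history of the temperature determines the whole state of the flow is known as Charney's conjecture.

Much of the rigorous work on this question uses the nudging algorithm of Azouani, Olson and Titi \cite{AOT}, in which coarse observations enter a copy of the model through a feedback term. Farhat, Jolly and Titi \cite{FJT} showed that velocity data suffice for the two-dimensional B\'enard problem; with stress-free plates the horizontal velocity is enough \cite{FLT_hor}. The result of \cite{FJT} was motivated by the fact that, on the global attractor, the velocity history determines the temperature. That paper asks whether the converse holds, and whether one can nudge with temperature data, and it suggests that the converse may be false.

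Temperature data are known to suffice for convection in porous media \cite{FLT_por}, for the planetary geostrophic equations \cite{FLT_PG}, and at infinite or large Prandtl number \cite{FGMMW}. In these cases inertia is absent or small, so the momentum equation ties the velocity to the temperature. When inertia matters, computations show that standard nudging of the temperature can fail \cite{Altaf,ACB}, while neural networks \cite{CABB} and an ensemble Kalman filter \cite{Fossella} have been used to recover the velocity from a temperature record. For the related problem of inferring a flow from the evolution of a passive scalar, see \cite{BGO}. All of these works use observations spread over time.

We study convection in a closed container,
\[
\Omega=(0,L_1)\times(0,1)\quad(d=2),\qquad \Omega=(0,L_1)\times(0,1)\times(0,L_3)\quad(d=3),
\]
where $x_2$ is the vertical coordinate. The non-dimensional Boussinesq equations are
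\begin{subequations}\label{B}
\begin{align}
&\p_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta\e,\qquad \nabla\cdot u=0,\\
&\p_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta-u\cdot\e=0,
\end{align}
with the boundary conditions
\begin{align}\label{BC}
u=0\text{ on }\p\Omega,\quad \theta=0\text{ at }x_2=0,1,\quad \p_{\mathbf n}\theta=0\text{ on the side walls}.
\end{align}
\end{subequations}
The physical temperature is $T=\theta+1-x_2$. This is the system of \cite{FJT}, with rigid insulated side walls in place of lateral periodicity. The positive numbers $\nu,\kappa,L_1,L_3$ are arbitrary.

Our main result, Theorem \ref{main}, is that \emph{one instant of observation is enough}. If $(u,\theta)$ and $(v,\eta)$ are strong solutions, $T\le1$ initially, and $t_0>0$, then
\[
\theta(t_0)=\eta(t_0)\text{ on a nonempty open set}\quad\Longrightarrow\quad (u,\theta)\equiv(v,\eta).
\]
The initial velocity and temperature can be chosen independently, and the snapshot carries no a priori information about $\p_t\theta(t_0)$. Nevertheless, at every positive time the velocity is a function of the temperature at that same time, as it is in the models without inertia.

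On the two-dimensional global attractor, the snapshot can be replaced by finitely many readings $\Theta(t)=(\theta(t;x^{(1)}),\dots,\theta(t;x^{(N)}))$. Let $I_h$ be a linear interpolant of finite rank such that
\begin{equation}\label{app}
\norm{\varphi-I_h\varphi}_{L^2}\le c_0h\norm{\nabla\varphi}_{L^2}\qquad\text{for }\varphi\in H^1_0(\Omega)^2,
\end{equation}
for example the one given by local averages. We obtain a continuous map $\Phi$ on $\R^N$ with $I_hu(t)=\Phi(\Theta(t))$ on the attractor. The reference solution is then recovered by solving, from any initial data and with the boundary conditions \eqref{BC},
\begin{subequations}\label{DA}
\begin{align}
&\p_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla\tilde p=\eta\e-\mu\big(I_hv-\Phi(\Theta(t))\big),\qquad\nabla\cdot v=0,\\
&\p_t\eta-\kappa\Delta\eta+v\cdot\nabla\eta-v\cdot\e=0 .
\end{align}
\end{subequations}
Thus, in a closed box, both questions of \cite{FJT} have positive answers, provided the feedback may depend nonlinearly on the data.

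The proof rests on the fact that every time derivative of the temperature satisfies the boundary conditions. If two temperatures agree at $t_0$, these conditions become constraints on the difference of the velocities. Where two rigid walls meet, the constraints leave no room for a leading term, so the difference vanishes to infinite order at a vertex. In three dimensions an ordinary differential inequality carries this along an edge. We conclude with a strong unique continuation theorem at a no-slip corner or edge, which we prove by continuing the solution to complex distances from the edge.

Several tools come from earlier work. We use Kondratiev's theory \cite{Kon,NP}, the characteristic equation of viscous corner flow \cite{Moffatt}, the nested domain method of Morrey and Nirenberg \cite{MN}, and the classical uniqueness argument of Watson for asymptotic series. That a corner can force uniqueness in an inverse problem is familiar from scattering theory \cite{BPS}. The step from a snapshot to finitely many nodes follows Friz, Kukavica and Robinson \cite{FR,KR}, whose work goes back to a question of Foias and Temam \cite{FT}.

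Section \ref{pre} contains the functional setting and some auxiliary estimates. The main theorem is stated and proved in section \ref{uniq}. Point measurements and the algorithm \eqref{DA} are treated in section \ref{conv}.

\section{Preliminaries}\label{pre}

Components of vectors are written as superscripts, $u=(u^1,\dots,u^d)$. The letters $c$ and $C$ denote constants that may change from line to line.

\subsection{Strong solutions}
Let $V_0$ be the space of divergence-free fields in $H^1_0(\Omega)^d$, and $H_0$ its closure in $L^2$. Let $V_1$ be the space of functions in $H^1(\Omega)$ that vanish at $x_2=0,1$, and let $H_1=L^2(\Omega)$. The Dirichlet form on $V_i$ defines a positive self-adjoint operator $A_i$ in $H_i$. We have $\norm{\nabla\theta}_{L^2}\ge\pi\norm{\theta}_{L^2}$ on $V_1$.

\begin{theorem}[Regularity in a box]\label{H2}
Let $f\in L^2(\Omega)^d$ and $\psi\in H^1_0(\Omega)$. If $(u,p)\in H^1_0\times L^2$ solves $-\nu\Delta u+\nabla p=f$, $\nabla\cdot u=\psi$, then
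\[
\norm{u}_{H^2}+\norm{\nabla p}_{L^2}\le c(\norm f_{L^2}+\norm\psi_{H^1}).
\]
Also, $\norm\theta_{H^2}\le c\norm{A_1\theta}_{L^2}$ for $\theta\in D(A_1)$.
\end{theorem}

For $\psi=0$ this is the regularity theorem for convex polygons and polyhedra \cite{KO,Dauge}. The general case follows by subtracting a field in $H^2_0$ with divergence $\psi$ \cite[Section III.3]{Galdi}. The estimate for $\theta$ follows by reflection.

The next facts are standard; see \cite{FMT,Temam,CF}, and \cite[Section 3.4]{Henry} for analyticity in time. Their proofs use the shape of the domain only through Theorem \ref{H2} and the Sobolev inequalities.

\begin{theorem}[Strong solutions and the attractor]\label{wp}
For initial data in $V_0\times V_1$, problem \eqref{B} has a unique strong solution
\[
(u,\theta)\in C([0,t_*);V_0\times V_1)\cap L^2_{\rm loc}([0,t_*);H^2)
\]
for some $t_*>0$. With $p$ of mean zero, $(u,\theta,p)$ extends holomorphically to a complex neighborhood of $(0,t_*)$, with values in $D(A_0)\times D(A_1)\times H^1$. If $d=2$, then one can take $t_*=\infty$, and there is a global attractor, which is compact in $V_0\times V_1$.
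\end{theorem}

If $d=2$, we denote the global attractor by $\cA$. If $d=3$, we let $\cA$ be any compact subset of $V_0\times V_1$ that is a union of trajectories of strong solutions defined for all $t\in\R$. In both cases the upper box-counting dimension $\dim\cA$ in $L^2$ is finite, and each time derivative of $(u,\theta)$ is bounded in $H^2$, uniformly on $\cA$ \cite{CF,Temam}.

\begin{proposition}\label{reg}
Let $(u,\theta)$ be a strong solution and let $0<t<t_*$.
\begin{enumerate}
\item[(i)] For every $n\ge0$, $\p_t^n(u,\theta,p)(t)$ is smooth in $\Omega$ and up to its open faces, and $\p_t^n\theta(t)\in C^{2,1/2}(\overline\Omega)$. The corresponding bounds are uniform on $\cA$.
\item[(ii)] $(u,\theta)(t)$ is real analytic in $\Omega$.
\item[(iii)] If $T(0)\le1$, then $\p_2T(t)<0$ on the closed lower plate. On $\cA$ one always has $T\le 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
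(i) All time derivatives of $(u,\theta)$ lie in $H^2\subset C^{1/2}\cap W^{1,6}$. Move them to the right-hand side and apply local elliptic regularity repeatedly; this gives the first claim. Next, reflect $\theta$ evenly across the side walls and oddly across the plates. The right-hand side of $\kappa\Delta\p_t^n\theta=\p_t^n(\p_t\theta+u\cdot\nabla T)$ is in $L^6$, so $\p_t^n\theta\in W^{2,6}\subset C^{1,1/2}$ for all $n$. The right-hand side is therefore in $C^{1/2}$. It vanishes on the plates, so its reflection is also in $C^{1/2}$, and Schauder's estimate applies.

(ii) Write $t=t_1+it_2$ and $\tilde\Delta=\Delta+\p_{t_1}^2+\p_{t_2}^2$. The holomorphic extension is smooth in the interior, by the argument in (i), and harmonic in $(t_1,t_2)$. Hence
\begin{gather*}
\nu\tilde\Delta u=\p_{t_1}u+(u\cdot\nabla)u+\nabla p-\theta\e,\qquad
\kappa\tilde\Delta\theta=\p_{t_1}\theta+u\cdot\nabla T,\\
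\tilde\Delta p=\p_2\theta-\textstyle\sum_{i,j}\p_iu^j\p_ju^i .
\end{gather*}
Smooth solutions of this elliptic system are analytic \cite{Morrey}.

(iii) Testing $\p_tT-\kappa\Delta T+u\cdot\nabla T=0$ with $(T-1)_+$ shows that $e^{\kappa\pi^2t}\norm{(T-1)_+}_{L^2}$ is nonincreasing. So the bound $T\le1$ persists, and it holds on $\cA$. After even reflection across the side walls, $T$ is a classical solution of a parabolic equation with bounded drift in the layer $0<x_2<1$. It equals $1$ on the lower plate and $0$ on the upper one. The strong maximum principle and Hopf's lemma give the claim.
\end{proof}

\subsection{The stationary operator in a right angle}
We write
\[
x'=(x_1,x_2)=r(\cos\phi,\sin\phi),\qquad r=e^s,\qquad y=x_3,\qquad u'=(u^1,u^2),
\]
and let $\nabla'$, $\Delta'$ act in $x'$. We call $\{r=0\}$ the edge. \emph{When $d=2$, the variable $y$ and all third components are to be deleted}, and the edge is the corner at the origin.

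To $(u,\theta,p)$ we associate $X=(u,\theta,rp)$, regarded as a function of $(s,\phi)\in\Sigma=\R\times(0,\pi/2)$. The elliptic operator
\[
\cL X=\big(r^2(-\nu\Delta'u'+\nabla'p),\ -\nu r^2\Delta'u^3,\ -\kappa r^2\Delta'\theta,\ r\nabla'\cdot u'\big)
\]
has coefficients independent of $s$. Its boundary conditions are
\begin{equation}\label{BCS}
u=0,\ \theta=0\ \text{ at }\phi=0,\qquad u=0,\ \p_\phi\theta=0\ \text{ at }\phi=\pi/2 .
\end{equation}
For $\tau\in\R$ and an integer $l\ge0$ define, with the natural norms,
\begin{align*}
\cX^l_\tau&=\{X:\ e^{-\tau s}X\in H^{l+2}(\Sigma)^{d+1}\times H^{l+1}(\Sigma),\ \eqref{BCS}\text{ holds}\},\\
\cY^l_\tau&=\{F:\ e^{-\tau s}F\in H^{l}(\Sigma)^{d+1}\times H^{l+1}(\Sigma)\}.
\end{align*}
We omit $l$ when $l=0$, and write $\cX_\tau(s<s_0)$ for the same space on a half-strip. A \emph{power function} of exponent $\lambda\in\mathbb C$ is a finite sum $e^{\lambda s}\sum_js^j\Psi_j(\phi)$ with $\Psi_j$ smooth on $[0,\pi/2]$.

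\begin{theorem}[{\cite{Kon}, \cite[Chapter 3]{NP}}]\label{kon}
Let $\mathcal E$ be the set of real parts of those $\lambda$ for which $\cL X=0$, \eqref{BCS}, has a nonzero solution $e^{\lambda s}\Psi(\phi)$. This set is discrete, and the following hold.
\begin{enumerate}
\item[(i)] If $\tau\notin\mathcal E$, then $\cL:\cX^l_\tau\to\cY^l_\tau$ is an isomorphism.
\item[(ii)] If $\tau<\tau'$ are not in $\mathcal E$ and $F\in\cY^l_\tau\cap\cY^l_{\tau'}$, then the two solutions given by {\rm(i)} differ by a finite sum $\sum c_i(F)S_i$. The $S_i$ are fixed power functions with $\tau<\re\lambda<\tau'$, and the $c_i$ are bounded linear functionals.
\item[(iii)] For each power function $F$ there is a power function $S$ of the same exponent that satisfies $\cL S=F$ and \eqref{BCS}.
\end{enumerate}
\end{theorem}

We need to know how the norm of the inverse in (i) depends on $\tau$.

\begin{lemma}\label{poly}
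If $\tau\in\{\frac12,\frac32,\frac52,\dots\}$, then $\tau\notin\mathcal E$ and
\[
\norm X_{\cX_\tau}\le c(1+\tau)^{c}\norm{\cL X}_{\cY_\tau}\qquad\text{for all }X\in\cX_\tau,
\]
with $c$ independent of $\tau$.
\end{lemma}

\begin{proof}
Let $\lambda=\tau+i\sigma$. We claim that, if $\cL(e^{\lambda s}\hat X(\phi))=e^{\lambda s}\hat F(\phi)$ and \eqref{BCS} holds, then
\begin{equation}\label{pencil}
\|\hat X\|_{H^2\times H^1}\le c(1+|\lambda|)^c\|\hat F\|_{L^2\times H^1}.
\end{equation}
For $u^3$ and $\theta$ this follows from the expansion in $\sin k\phi$, because $|\lambda^2-k^2|\ge1/4$ for all integers $k$.

Consider $-\nu\Delta'u'+\nabla'p=f$, $\nabla'\cdot u'=\psi$. Extend the angular parts of $f$ and $\psi$ to $2\pi$-periodic functions. By Fourier series, $\Delta'$ is invertible, with polynomial bounds, on homogeneous functions in the punctured plane whose degree has half-integer real part. So
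\[
p=\Delta'^{-1}\nabla'\cdot f+\nu\psi,\qquad u'=\nu^{-1}\Delta'^{-1}(\nabla'p-f)
\]
is a particular solution that obeys \eqref{pencil}. It remains to bound a solution with $f=0$, $\psi=0$ by its boundary values. By conjugation we may assume $\sigma\ge0$. Put $z=x_1+ix_2$ and $\omega=e^{i\pi\lambda/2}$. The solutions of degree $\lambda$ form the four-dimensional family
\begin{align*}
u_+&:=u^1+iu^2=az^\lambda-\omega(\lambda\tilde a\,z\bar z^{\lambda-1}+\tilde b\,\bar z^\lambda),\\
u_-&:=u^1-iu^2=\omega\tilde a\,\bar z^\lambda-(\lambda a\,\bar zz^{\lambda-1}+bz^\lambda),\qquad
p=-2\nu\lambda(az^{\lambda-1}+\omega\tilde a\,\bar z^{\lambda-1}).
\end{align*}
On the arc $r=1$ we have $|z^\lambda|\le1$ and $|\omega\bar z^\lambda|\le1$, so it suffices to bound the four coefficients. The values at the ends of the arc satisfy
\begin{align*}
u_+(0)-\omega u_+(\tfrac\pi2)&=(1-\omega^2)a-2\lambda\omega\tilde a,& u_+(\tfrac\pi2)&=\omega a+\lambda\tilde a-\tilde b,\\
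u_-(\tfrac\pi2)-\omega u_-(0)&=2\lambda\omega a+(1-\omega^2)\tilde a,& u_-(0)&=\omega\tilde a-\lambda a-b .
\end{align*}
The system for $(a,\tilde a)$ has determinant $(1-\omega^2)^2+4\lambda^2\omega^2=4\omega^2D$, where
\[
D=\lambda^2-\sin^2\tfrac{\pi\lambda}2=(\tau^2-\sigma^2-\tfrac12)+i(2\tau\sigma\pm\tfrac12\sinh\pi\sigma).
\]
We have $|D|\ge1/4$. Indeed, if $|\re D|<1/4$, then $\tau\ge3/2$, $\sigma^2>3/2$ and $\tau^2<3\sigma^2/2$. Hence $2\tau\sigma\le\frac52\sigma^2$, while $\frac12\sinh\pi\sigma\ge(\pi\sigma)^3/12\ge3\sigma^2$. It follows that the modulus of the determinant is at least $(8|\lambda|)^{-2}$ if $|\omega|\ge(8|\lambda|)^{-1}$. Otherwise it is at least $1/2$, by its first expression. This proves \eqref{pencil}.

Now split $Z=e^{-\tau s}X$ by the Fourier transform in $s$. For $|\sigma|\le c'(1+\tau)^2$ use \eqref{pencil} and Plancherel's theorem. For the remaining part use the elliptic estimate \cite{ADN}
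\[
\norm Z_{\cX_0}\le c\norm{e^{-\tau s}\cL(e^{\tau s}Z)}_{\cY_0}+c(1+\tau)^2\norm Z_{H^1\times L^2},
\]
whose last term is absorbed by the left-hand side when $c'$ is large.
\end{proof}

\subsection{Two elementary lemmas}

\begin{lemma}\label{rec}
Let $b_k:(0,1]\to[0,\infty]$, $k\ge0$, satisfy $b_0\le K$. Suppose that for $k\ge1$, with $\delta_k=(1-\frac1{2k})\delta$,
\begin{equation}\label{receq}
b_k(\delta)\le\frac K{\delta^2}\Big(\sum_{j<k}b_j(\delta_k)+\sum_{i+j<k}b_i(\delta_k)b_j(\delta_k)\Big).
\end{equation}
Then $b_k(\delta)\le C^{k+1}\delta^{-2k}$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $M_k=\sup_\delta\delta^{2k}b_k(\delta)$. Since $(1-\frac1{2k})^{-2k}\le4$, we have $M_k\le4K(\sum_{j<k}M_j+\sum_{i+j<k}M_iM_j)$. The sums $S_k=\sum_{j\le k}M_j\epsilon^j$ therefore satisfy $S_k\le K+\frac{4K\epsilon}{1-\epsilon}(S_{k-1}+S_{k-1}^2)$. For small $\epsilon=\epsilon(K)$, induction gives $S_k\le2K$.
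\end{proof}

\begin{lemma}\label{watson}
Let $a,c>0$, and let $f$ be bounded and holomorphic in $\{\re s<s_0,\ |\im s|<\pi a\}$. If $|f(s)|\le C\exp(-ce^{-s/a})$ as $s\to-\infty$ along the real axis, then $f\equiv0$.
\end{lemma}

\begin{proof}
As a function of $z=e^{s/a}$, $f$ is bounded and holomorphic in an upper half-disc, and $\log|f|\le C-c/z$ for small $z>0$. If $f\not\equiv0$, then $\log|f|$ is locally integrable on the diameter, which contradicts this bound.
\end{proof}

\section{Uniqueness Results}\label{uniq}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, let $(u,\theta)$ and $(v,\eta)$ be strong solutions of \eqref{B} on $[0,t_*)$, and let $0<t_0<t_*$. Assume that $T=\theta+1-x_2$ satisfies $T\le1$ at $t=0$ or, more generally, that $\p_2T(t_0)$ does not vanish at the vertex $x=0$. If $\theta(t_0)=\eta(t_0)$ on a nonempty open subset of $\Omega$, then $(u,\theta)=(v,\eta)$ on $[0,t_*)$.
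\end{theorem}

The hypotheses of the theorem are in force throughout this section. Put $w=u-v$ and $\xi=\theta-\eta$, and let $q$ be the difference of the pressures. A subscript $n$ on any of these functions denotes its $n$th time derivative at $t_0$; for example $w_n=\p_t^nw(t_0)$. By Proposition \ref{reg}(ii),
\begin{equation}\label{snap}
\xi_0=0\quad\text{in }\Omega .
\end{equation}
For every $n\ge0$, the pair $(w_n,\xi_n)$ satisfies \eqref{BC}, $\nabla\cdot w_n=0$, and
\begin{subequations}\label{hier}
\begin{align}
w_{n+1}-\nu\Delta w_n+\nabla q_n&=\xi_n\e-\sum_{j=0}^n\binom nj\big[(v_{n-j}\cdot\nabla)w_j+(w_j\cdot\nabla)u_{n-j}\big],\label{hw}\\
\xi_{n+1}-\kappa\Delta\xi_n&=-\sum_{j=0}^n\binom nj\big[v_{n-j}\cdot\nabla\xi_j+w_j\cdot\nabla T_{n-j}\big].\label{hxi}
\end{align}
\end{subequations}
Let $g(y)=-\p_2T(t_0;0,0,y)$. By Proposition \ref{reg}, $g\in C^1([0,L_3])$ and $g(0)\ne0$. We fix $J=(0,y_1]$, with $y_1\le\min\{1,L_3/2\}$, such that $g$ has no zero in $\overline J$. If $d=2$, then $g$ is a nonzero number.

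\subsection{A model problem}
The following lemma is the place where \eqref{snap} does its work.

\begin{lemma}\label{model}
Let $G=(0,\infty)^2$ or $(0,\infty)^3$, and let $\Gamma_i$ be its open face in $\{x_i=0\}$. Let $W^1_n,W^2_n,Q_n,\Xi_n$, $n\ge0$, be smooth on $G\cup\Gamma_1\cup\Gamma_2$. Suppose that
\begin{enumerate}
\item[(a)] $W^i_{n+1}=\nu\Delta W^i_n-\p_iQ_n$ for $i=1,2$, and $\Delta\p_2Q_n=0$;
\item[(b)] $W^1_n=W^2_n=\p_1W^1_n+\p_2W^2_n=0$ on $\Gamma_1\cup\Gamma_2$, $\p_1\Xi_n=0$ on $\Gamma_1$, and $\Xi_n=0$ on $\Gamma_2$;
\item[(c)] $\Xi_0=0$, and $W^1_n=W^2_n=0$ for all large $n$;
\item[(d)] $\Xi_{n+1}=\kappa\Delta\Xi_n+W^2_n$.
\end{enumerate}
Then $W^1_n=W^2_n=\Xi_n=0$ for all $n$.
\end{lemma}

\begin{proof}
By (c) and (d) it suffices to show that all $W^i_n$ vanish. Otherwise, let $N$ be the largest index with $(W_N^1,W_N^2)\not\equiv0$. Put $H=\p_2Q_N=\nu\Delta W^2_N$, which is harmonic. By (a), $\Delta W^2_{n+1}=\nu\Delta^2W^2_n$, so $\Delta^{N+1-n}W^2_n=\nu^{n-N-1}H$ for $n\le N$. Solving (d) from $\Xi_0=0$ gives
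\[
\Xi_{N+2}=\sum_{n=0}^N(\kappa\Delta)^{N+1-n}W^2_n=H\sum_{j=1}^{N+1}\Big(\frac\kappa\nu\Big)^j .
\]
The last sum is positive. Hence $H=0$ on $\Gamma_2$ and $\p_1H=0$ on $\Gamma_1$.

The function $Z=2\nu\p_2W^2_N-x_2H$ is harmonic. On $\Gamma_2$, (b) gives $\p_2W^2_N=0$ and $\nu\p_2^2W^2_N=H=0$. Thus $Z$ has zero Cauchy data on $\Gamma_2$, and $Z\equiv0$. On $\Gamma_1$ we have $\p_2W^2_N=0$, so $Z=0$ forces $H=0$ there. Now $H$ has zero Cauchy data on $\Gamma_1$, so $H\equiv0$. It follows that $\p_2W^2_N\equiv0$, and $W^2_N\equiv0$ by (b).

Finally, $\nu\Delta\p_2W^1_N=\p_1H=0$, and $W^1_N=\p_1W^1_N=0$ on $\Gamma_1$. So $\p_2W^1_N$ is harmonic with zero Cauchy data on $\Gamma_1$. It vanishes, and $W^1_N\equiv0$ by the condition on $\Gamma_2$. This contradicts the choice of $N$.
\end{proof}

\subsection{Vanishing at the vertex}

\begin{proposition}\label{vertex}
For all $n$ and $k$, $|w_n(x)|+|\xi_n(x)|=O(|x|^k)$ as $x\to0$.
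\end{proposition}

\begin{proof}
Let $G_R=(0,R)^d$, and fix $\rho_*\le1$ with $G_{\rho_*}\subset\Omega$. Put
\[
E(\rho)=\sum_{n=0}^N\Big(\rho^{2n}\norm{w_n(\rho\,\cdot)}_{H^1(G_1)}+\rho^{2n-2}\norm{\xi_n(\rho\,\cdot)}_{H^1(G_1)}\Big).
\]
Suppose that the claim fails. Since $w_n$ and $\xi_n$ are H\"older continuous, the $L^2(G_\rho)$ norm of one of them is not $O(\rho^k)$ for some $k$. We can therefore fix $N$ so large that $\rho^{-2N}E(\rho)$ is unbounded. Maximizing this function over $[\epsilon,\rho_*]$ and letting $\epsilon\to0$, we find a sequence $\rho\to0$ along which
\begin{equation}\label{doubling}
\rho^{-2N}E(\rho)\to\infty,\qquad E(R\rho)\le R^{2N}E(\rho)\quad\text{for }1\le R\le\rho_*/\rho .
\end{equation}
Along this sequence define
\[
W_n=\frac{\rho^{2n}w_n(\rho\,\cdot)}{E(\rho)},\qquad \Xi_n=\frac{\rho^{2n-2}\xi_n(\rho\,\cdot)}{E(\rho)},\qquad Q_n=\frac{\rho^{2n+1}q_n(\rho\,\cdot)}{E(\rho)}+\text{const},
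\]
where $Q_n$ has mean zero on $G_1$. For $n\le N$, $W_n$ and $\Xi_n$ are bounded in every $H^1(G_R)$, by \eqref{doubling}. Note that, for $f\in H^2(\Omega)$, $f(\rho\,\cdot)$ stays bounded in $L^\infty(G_R)$ and its gradient stays bounded in $L^3(G_R)$. Hence, for $n>N$, the first part of \eqref{doubling} shows that $W_n,\Xi_n\to0$ in $H^1(G_R)$.

After rescaling, every term on the right of \eqref{hier} carries a positive power of $\rho$, except for $-W_n\cdot(\nabla T_0)(\rho\,\cdot)$. Since $T=1$ on the lower plate, $\nabla T_0(0)=-g(0)\e$. So, with errors that tend to zero in $L^2(G_R)$,
\begin{equation}\label{limit}
W_{n+1}-\nu\Delta W_n+\nabla Q_n=o(1),\qquad \Xi_{n+1}-\kappa\Delta\Xi_n=g(0)W_n^2+o(1).
\end{equation}
In particular $\nabla Q_n$ is bounded in $H^{-1}(G_R)$, so $Q_n$ is bounded in $L^2(G_R)$. Multiply by a cutoff $\prod_i\chi(x_i)$ that equals $1$ on $G_R$ and vanishes near the far faces of $G_{2R}$. This preserves the boundary conditions, and Theorem \ref{H2} in $G_{2R}$ bounds $W_n$ and $\Xi_n$ in $H^2(G_R)$.

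A subsequence thus converges weakly in $H^2(G_R)$ and strongly in $H^1(G_R)$, for all $n$ and $R$, and the pressures converge weakly. We keep the same notation for the limits. They solve \eqref{limit} without errors in $(0,\infty)^d$, with $\nabla\cdot W_n=0$ and the boundary conditions. They vanish for $n>N$, we have $\Xi_0=0$, and
\begin{equation}\label{normal}
\sum_{n\le N}\big(\norm{W_n}_{H^1(G_1)}+\norm{\Xi_n}_{H^1(G_1)}\big)=1 .
\end{equation}
By elliptic regularity and downward induction on $n$, they are smooth up to the open faces, and $\Delta Q_n=0$. Lemma \ref{model}, applied with $\Xi_n/g(0)$, gives $W^1_n=W^2_n=\Xi_n=0$. If $d=3$, then $\p_3W^3_n=0$ and $W^3_n=0$ at $x_3=0$, so $W_n^3=0$ as well. This contradicts \eqref{normal}.
\end{proof}

\subsection{Regularity near the edge}
The three lemmas of this subsection hold for every strong solution. Let $\zeta=(y,t)$ and $s_*=\log\min\{1,L_1\}$. For $s<s_*$, system \eqref{B} reads
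\begin{equation}\label{LN}
\cL X=\cN(X),\qquad X=(u,\theta,rp).
\end{equation}
The last component of $\cN(X)$ is $-e^s\p_yu^3$. Let $U$ and $\tilde U$ stand for components of $(u,\theta)$. Each of the other components of $\cN(X)$ is a linear combination, with coefficients that are smooth functions of $\phi$, of the terms
\begin{equation}\label{terms}
e^{2s}\p_\zeta^\beta U\ (|\beta|\le2),\quad e^s\p_y(rp),\quad e^sU\p_s\tilde U,\quad e^sU\p_\phi\tilde U,\quad e^{2s}U\p_y\tilde U .
\end{equation}
Every term contains a factor $e^s$.

\begin{lemma}\label{tang}
For each $y_0\in J$, the map $\zeta\mapsto X(\zeta)\in\cX_{1/2}(s<s_*)$ extends holomorphically to a neighborhood of $\zeta_0=(y_0,t_0)$. The norm of each $\p_\zeta^\beta X(y,t_0)$ is bounded on $J$ by a constant times a power of $1/y$.
\end{lemma}

\begin{proof}
The norm of $X$ in $\cX_{1/2}(s<s_*)$ is controlled by the norms of $(u,\theta)$ in $H^2$ and of $p$ in $H^1$ on the cross-section. Indeed, multiplication by $r^{-1/2}$ maps $H^1$ into $L^2$, and $r^{-3/2}U$ is controlled by $r^{-1/2}\nabla'U$ through Poincar\'e's inequality in $\phi$. For $d=2$ the lemma now follows from Theorem \ref{wp}.

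Let $d=3$. For $0<\delta\le1$ and a small fixed $\rho>0$, put $\Omega_\delta=\Omega\cap\{\delta L_3/4<y<L_3-\delta L_3/4\}$ and
\[
b_k(\delta)=\frac1{k!}\sup_{|t-t_0|\le(2-\delta)\rho}\Big(\norm{\p_y^k(u,\theta)}_{H^2(\Omega_\delta)}+\norm{\p_y^kp}_{H^1(\Omega_\delta)}\Big).
\]
For $k\ge1$, choose $\chi(y)$ equal to $1$ on $\Omega_\delta$ and to $0$ outside $\Omega_{\delta_k}$, with $|\chi^{(i)}|\le c(k/\delta)^i$ for $i\le2$. Arguing by induction on $k$, we apply Theorem \ref{H2} to $\chi\p_y^k(u,\theta,p)$. It bounds $k!\,b_k(\delta)$ by a constant times the supremum, over the same disc and over the components $U$, of
\[
\norm{\p_t\p_y^kU}_{L^2}+\norm{\p_y^{k-1}(u\cdot\nabla U)}_{H^1}+\frac k\delta\big(\norm{\p_y^kU}_{H^1}+\norm{\p_y^kp}_{L^2}\big)+\frac{k^2}{\delta^2}\norm{\p_y^kU}_{L^2},
\]
with norms over $\Omega_{\delta_k}$. By Cauchy's estimate, $\p_t$ costs a factor $ck/\delta$. After division by $k!$, the first and third terms are therefore at most $c\delta^{-1}b_{k-1}(\delta_k)$, and the fourth is at most $c\delta^{-2}b_{(k-2)_+}(\delta_k)$. Since $H^2\cdot H^1\subset H^1$, the second is at most $c\sum_{i+j=k-1}b_i(\delta_k)b_j(\delta_k)$. Lemma \ref{rec} gives $b_k(\delta)\le C^{k+1}\delta^{-2k}$. Both claims follow from Sobolev's inequality in $y$ and Cauchy's estimate in $t$.
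\end{proof}

The next lemma says that the solution is holomorphic in $r$ on sectors of arbitrarily large opening on the Riemann surface of the logarithm.

\begin{lemma}\label{dil}
For every $y_0\in J$ and $B>0$ there is $s_B$ such that, for each $\phi$, the function $s\mapsto(u,\theta)(s,\phi,\zeta_0)$ extends to a bounded holomorphic function on $\{\re s<s_B,\ |\im s|<B\}$.
\end{lemma}

\begin{proof}
Let $X$ be holomorphic near the closed polydisc of radius $2\rho$ about $\zeta_0$. Fix $\ell\ge1$, and let $s_0\le s_*$ be chosen below. Put
\[
b_k(\delta)=\frac{\ell^k}{k!}\sup_\zeta\norm{\p_s^kX(\zeta)}_{\cX_{1/2}(s<s_0-\delta\ell)},
\]
where $\zeta$ ranges over the polydisc of radius $(2-\delta)\rho$. Then $b_0$ is bounded independently of $\ell$ and $s_0$. For $k\ge1$, choose $\chi(s)$ equal to $1$ for $s<s_0-\delta\ell$ and to $0$ for $s>s_0-\delta_k\ell$, with $|\chi^{(i)}|\le c(k/(\delta\ell))^i$ for $i\le2$. We apply Lemma \ref{poly}, with $\tau=1/2$, to
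\[
\cL(\chi\p_s^kX)=[\cL,\chi]\p_s^kX+\chi\p_s^k\cN(X).
\]
Difference quotients justify this, by induction on $k$. Below, all norms carry the weight $e^{-s/2}$ and, like the $b_j$, are taken at the level $\delta_k$. By the definition of $b_j$,
\begin{equation}\label{spare}
\begin{gathered}
\frac{\ell^j}{j!}\big(\norm{\p_s^jU}_{H^1}+\norm{\p_s^j(rp)}_{L^2}\big)\le\frac{c\ell}{j+1}\,b_{(j-1)_+},\\
\frac{\ell^j}{j!}\norm{\p_s^jU}_{L^2}\le\frac{c\ell^2}{(j+1)^2}\,b_{(j-2)_+}.
\end{gathered}
\end{equation}
Thus the commutator contributes at most $c\delta^{-2}(b_{k-1}+b_{(k-2)_+})$ to $b_k(\delta)$, with $c$ independent of $\ell$ and $s_0$.

For the terms of $\cN$ we use, with $m=1,2$,
\[
\frac{\ell^k}{k!}\p_s^k(e^{ms}f)=e^{ms}\sum_{j\le k}\frac{(m\ell)^{k-j}}{(k-j)!}\,\frac{\ell^j}{j!}\p_s^jf .
\]
Each derivative in $\zeta$, and each derivative that falls on $\chi$, costs at most $ck/\delta$. In the linear terms there is at most one such factor in front of a quantity in the first line of \eqref{spare}, and at most two in front of the quantity in the second line. Since $k/(j+1)\le k-j+1$, these terms contribute at most $C_\ell e^{s_0}\delta^{-2}\sum_{j<k}b_j$. For a quadratic term $f$ we use $\norm{\p_s^kf}_{L^2}\le c\norm{\p_s^{k-1}f}_{H^1}$, which gains a factor $\ell/k$, together with $H^2\cdot H^1\subset H^1$. There is at most one derivative in $\zeta$, so these terms contribute at most $C_\ell e^{s_0}\delta^{-1}\sum_{i+j<k}b_ib_j$.

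Choose $s_0$ with $C_\ell e^{s_0}\le1$. Then \eqref{receq} holds with $K$ independent of $\ell$. Lemma \ref{rec} and the embedding $H^2\subset L^\infty$ give
\[
|\p_s^kU(s,\phi,\zeta_0)|\le C^{k+1}k!\,\ell^{-k}\qquad\text{for }s<s_0-\ell,
\]
with $C$ independent of $\ell$. It remains to take $\ell\ge2CB$.
\end{proof}

We turn to asymptotics at the edge. Let $\cO(\tau)$ be the class of smooth functions on $\{s\le s_*-1\}\times[0,\pi/2]\times J$ each of whose derivatives in $(s,\phi,y)$ is bounded by $Cy^{-M}e^{\tau s}$. Here $C$ and $M$ may depend on the derivative. Call a smooth function on $J$ \emph{tempered} if each of its derivatives is bounded by some $Cy^{-M}$. A function \emph{has an expansion} if, for every $\tau$, it equals a finite sum $\sum c_i(y)S_i(s,\phi)$ modulo $\cO(\tau)$, with $c_i$ tempered and $S_i$ power functions.

\begin{lemma}\label{expand}
Every $X_n=\p_t^nX(t_0)$ has an expansion, in which all exponents satisfy $\re\lambda\ge1/2$.
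\end{lemma}

\begin{proof}
Suppose that all $\p_y^kX_n$ lie in $\cX^l_{1/2}$ on a half-strip, with norms bounded by powers of $1/y$. By \eqref{terms}, the same derivatives of $\cN(X)$, and of the commutator with a cutoff in $s$, lie in $\cY^{l+1}_{1/2}$. Theorem \ref{kon}(i) then gives the hypothesis with $l+1$, on a slightly smaller half-strip. Starting from Lemma \ref{tang}, we conclude that $X_n\in\cO(1/2)$ for all $n$.

Now suppose that every $X_n$ is a finite sum of the required form modulo $\cO(\tau)$, where $\tau\ge1/2$. By \eqref{LN} and \eqref{terms}, $\cL X_n=\sum c_i(y)F_i$ modulo $\cO(\tau+1)$, where the $c_i$ are tempered and the $F_i$ are power functions with $\re\lambda\ge3/2$. Solve $\cL S_i=F_i$ by Theorem \ref{kon}(iii). Choose $\tau'\in(\tau+\frac12,\tau+1)\setminus\mathcal E$, and a cutoff $\chi(s)$ equal to $1$ near $-\infty$ and supported in $s<s_*-1$. Apply Theorem \ref{kon}(ii), with the weights $1/2$ and $\tau'$ and all $l$, to $\chi(X_n-\sum c_iS_i)$. The maps in that theorem are linear, bounded and independent of $y$, so they commute with $\p_y$ and preserve bounds by powers of $1/y$. Hence $X_n$ is a finite sum of the required form modulo $\cO(\tau')$. Iteration proves the lemma.
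\end{proof}

Let $\mathcal P$ be a finite-dimensional normed space of sums of power functions with $\re\lambda=a$. For every $\epsilon>0$,
\begin{equation}\label{lower}
\sup_{\rho/2\le r\le\rho}|S|\ge c_\epsilon\,\rho^{a+\epsilon}\norm S\qquad\text{for }S\in\mathcal P,\ 0<\rho\le1 .
\end{equation}
To see this, enlarge $\mathcal P$ so that it is invariant under dilations. The inverse of the map $S\mapsto\rho^{-a}S(\rho\,\cdot)$ then grows at most like a power of $|\log\rho|$.

If $f$ has an expansion, we call the sum of its terms with $\re\lambda=a$ the \emph{part of order $a$} of $f$. By \eqref{lower}, the parts are uniquely determined. By the same argument on the walls, they inherit homogeneous boundary conditions. We write $\ord f$ for the least order of a part that is not identically zero, and $\ord f=\infty$ if there is none. Expansions can be multiplied and differentiated term by term. The operator $\nabla'$ lowers the order by at most one, and $\p_y$ does not lower it.

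\subsection{Vanishing along the edge}

\begin{proposition}\label{edge}
For every $n$, the functions $w_n$, $\xi_n$ and $\nabla q_n$ have infinite order.
\end{proposition}

\begin{proof}
By \eqref{hw} it suffices to treat $w_n$ and $\xi_n$. For $d=2$ the claim follows from Proposition \ref{vertex} and \eqref{lower}. Let $d=3$, and suppose that
\[
m=\inf_{n\ge0}\Big(2n+\min\{\ord w^3_n,\ \ord w_n'-1,\ \ord\xi_n-3\}\Big)
\]
is finite. All three orders are nonnegative, so the infimum is attained. Let $W_n^3$, $W_n'$ and $\Xi_n$ be the parts of $w_n^3$, $w_n'$ and $\xi_n$ of orders $m-2n$, $m+1-2n$ and $m+3-2n$, respectively. They vanish for large $n$, but not for all $n$. They satisfy \eqref{BCS}, and $\Xi_0=0$.

\emph{Step 1: the equations for the leading parts.}
The first two components of the right-hand side of \eqref{hw} have order at least $m-2n$, and the third has order at least $m-1-2n$. Hence
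\[
\ord\nabla'q_n\ge m-1-2n,\qquad\ord\p_yq_n\ge m-2-2n .
\]
Write $\nabla'Q_n$ and $\Pi_n$ for the parts of exactly these orders; the first is a gradient because it is curl-free. Since $\ord\nabla'\p_yq_n\ge m-1-2n$, the function $\Pi_n$ depends only on $y$.

By Proposition \ref{reg}(i), every $\nabla T_n$ is bounded, and so has nonnegative order. Moreover $T_0\in C^{2,1/2}(\overline\Omega)$ is constant on the lower plate, so
\[
\p_1T_0=O(r),\qquad\p_2T_0=-g+O(r),\qquad\p_yT_0=-x_2\,\p_yg+O(r^{3/2}).
\]
Collecting the lowest parts in \eqref{hier} and in $\nabla\cdot w_n=0$, we obtain
\begin{subequations}\label{lead}
\begin{align}
W^3_{n+1}&=\nu\Delta'W^3_n-\Pi_n,\label{l1}\\
W'_{n+1}&=\nu\Delta'W'_n-\nabla'Q_n,\qquad\nabla'\cdot W'_n=-\p_yW^3_n,\label{l2}\\
\Xi_{n+1}&=\kappa\Delta'\Xi_n+gW^2_n+(\p_yg)\,x_2W^3_n .\label{l3}
\end{align}
\end{subequations}
Equations \eqref{l1} and \eqref{l2} give $\Delta'Q_n=-\p_y\Pi_n$, so $\Delta'\p_2Q_n=0$. Also, $\nabla'\cdot W_n'$ vanishes on both walls, because $W_n^3$ does.

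\emph{Step 2: a differential inequality.}
Consider the finite sequences of functions of $x'$
\[
\mathbf a(y)=\big(W'_n(\cdot,y),\ \Xi_n(\cdot,y)/g(y)\big)_n,\qquad\mathbf b(y)=\big(W_n^3(\cdot,y)\big)_n .
\]
As $y$ ranges over $J$, they span finite-dimensional spaces. Call the first of these $\mathcal V$. By Step 1 and linearity, every $(\tilde W_n',\tilde\Xi_n)_n\in\mathcal V$ satisfies (a), (b) and (c) of Lemma \ref{model} in the quadrant, with suitable pressures. That lemma says that the linear map
\[
\Lambda:(\tilde W_n',\tilde\Xi_n)_n\mapsto\big(\tilde\Xi_{n+1}-\kappa\Delta'\tilde\Xi_n-\tilde W^2_n\big)_n
\]
is injective on $\mathcal V$. By \eqref{l3}, $\Lambda\mathbf a(y)=(\p_yg/g)\,x_2\mathbf b(y)$, and $\p_yg/g$ is bounded on $J$. Together with the divergence equation in \eqref{l2}, this gives, for any fixed norms,
\begin{equation}\label{ode}
\norm{\p_y\mathbf b(y)}\le C\norm{\mathbf a(y)},\qquad\norm{\mathbf a(y)}\le C\norm{\mathbf b(y)},\qquad y\in J .
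\end{equation}

\emph{Step 3: the value at the vertex.}
Fix $n$. There are $\epsilon\in(0,1)$ and $M\ge0$ such that $|w^3_n-W^3_n|\le Cy^{-M}r^{m-2n+2\epsilon}$. By Proposition \ref{vertex}, $|w^3_n|\le C_ky^k$ for $r\le y$ and every $k$. Apply \eqref{lower} with $\rho=y^{(M+1)/\epsilon}$. For small $y$ and large $k$,
\[
\norm{W_n^3(\cdot,y)}\le C_k\,\rho^{-(m-2n+\epsilon)}y^k+Cy^{-M}\rho^\epsilon\le Cy .
\]
So $\mathbf b(y)\to0$ as $y\to0$. By \eqref{ode} and Gronwall's lemma, $\mathbf b\equiv0$ and $\mathbf a\equiv0$. This contradicts the definition of $m$.
\end{proof}

\subsection{Strong unique continuation from the edge}
The last step makes no further use of \eqref{snap}. It applies to any two strong solutions.

\begin{proposition}\label{sucp}
If $w_n$, $\xi_n$ and $\nabla q_n$ have infinite order for every $n$, then $w(t_0)=0$ and $\xi(t_0)=0$ in $\Omega$.
\end{proposition}

\begin{proof}
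Fix $y_0\in J$, and let $Y=(w,\xi,rq)$. Subtracting the equations \eqref{LN} for the two solutions gives $\cL Y=\cM Y$. The linear operator $\cM$ is obtained from $\cN$ by writing each difference of quadratic terms as a sum of two products, with one factor from $(w,\xi)$ in each. Let $\chi(s)$ equal $1$ for $s<s_*-2$ and $0$ for $s>s_*-1$. Then
\begin{equation}\label{F}
F:=\cL(\chi Y)=\cM(\chi Y)+F^*,
\end{equation}
where $F^*$ is supported in $s_*-2\le s\le s_*-1$. By Lemma \ref{tang} there is $\rho>0$ such that both solutions are holomorphic near the closed polydisc of radius $2\rho$ about $\zeta_0$. Then $F$ and $F^*$ are holomorphic there with values in $\cY_{3/2}$, because $\cM$ contains the factor $e^s$. Define
\[
[F]_{\tau,k}=\sum_{|\beta|\le k}\frac{\rho^{|\beta|}}{\beta!}\norm{\p_\zeta^\beta F(\zeta_0)}_{\cY_\tau}.
\]
By Cauchy's estimates, $[F]_{3/2,k}\le C$ and $[F^*]_{\tau,k}\le C^\tau$ for all $k$ and all $\tau\ge3/2$.

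By hypothesis, $\p_\zeta^\beta q(\zeta_0)$ differs from a constant $c_\beta$ by a function that vanishes to infinite order as $r\to0$. Moreover $c_\beta=0$ if $\p_\zeta^\beta$ contains a derivative in $y$. Put
\[
Y_\beta=\p_\zeta^\beta(\chi Y)(\zeta_0)-(0,0,rc_\beta).
\]
Then $Y_\beta\in\cX_\tau$ for every $\tau>1$, and $\cL Y_\beta=\p_\zeta^\beta F(\zeta_0)$. The constants $c_\beta$ do not enter $\cM$, which contains the pressure only through $\p_yq$.

In each product in $\cM$, either a coefficient in $H^2\subset L^\infty$ multiplies a first derivative of $(w,\xi)$, or a coefficient in $H^1\subset L^2$ multiplies $(w,\xi)$ itself. The coefficients are holomorphic in $\zeta$. Each term of $\cM$ has a factor $e^s$ and at most two derivatives in $\zeta$. Hence \eqref{F}, the Leibniz rule and Lemma \ref{poly} give, for $\tau=\frac32,\frac52,\dots$,
\begin{align*}
[F]_{\tau+1,k}&\le C(k+2)^2(1+\tau)\sum_{|\beta|\le k+2}\frac{\rho^{|\beta|}}{\beta!}\norm{Y_\beta}_{\cX_\tau}+C^{\tau+1}\\
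&\le C(k+2)^2(1+\tau)^C\,[F]_{\tau,k+2}+C^{\tau+1},
\end{align*}
with $C$ independent of $\tau$ and $k$. Iterate from $(\tau,k)=(\frac32,2N-2)$ to $(N+\frac12,0)$, and use Lemma \ref{poly} once more, with $\beta=0$. For some $a>0$ and all $N\ge2$ we obtain $\norm{Y_0}_{\cX_{N+1/2}}\le N^{aN}$. Therefore
\[
|(w,\xi)(s,\phi,\zeta_0)|\le C(N^ar)^N\qquad\text{for }s<s_*-2 .
\]
Taking $N$ to be the integer part of $(er)^{-1/a}$ gives the bound $C\exp(-ce^{-s/a})$ as $s\to-\infty$.

Apply Lemma \ref{dil} to both solutions with $B=\pi a$. Lemma \ref{watson} shows that $(w,\xi)(t_0)$ vanishes in the cross-section $y=y_0$ for small $r$. By Proposition \ref{reg}(ii) it vanishes in the whole cross-section. Since $y_0\in J$ is arbitrary, it vanishes on an open set, and so in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{edge} and \ref{sucp}, the two solutions agree at $t_0$. They agree for $t\ge t_0$ by uniqueness, on $(0,t_*)$ by analyticity in time, and at $t=0$ by continuity.
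\end{proof}

\section{Convergence Results}\label{conv}

By Theorem \ref{main} and Proposition \ref{reg}(iii), distinct points of $\cA$ have distinct temperatures. We now replace the temperature field by finitely many of its values. The argument is that of \cite{FR,KR}; we include it to obtain the stated number of points.

\begin{theorem}\label{nodes}
Let $d\in\{2,3\}$, and let $N>2\dim\cA$ be an integer. For almost every $(x^{(1)},\dots,x^{(N)})\in\Omega^N$, the map
\[
\mathcal R:\cA\to\R^N,\qquad\mathcal R(u,\theta)=\big(\theta(x^{(1)}),\dots,\theta(x^{(N)})\big),
\]
is a homeomorphism onto its image. In particular, the points can be placed in any prescribed nonempty open subset of $\Omega$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of differences $\theta-\eta$, where $(u,\theta)$ and $(v,\eta)$ are distinct points of $\cA$. Its elements are nonzero analytic functions. Fix a closed box $\Omega'\subset\Omega$ and a number $D$ with $2\dim\cA<D<N$. By Proposition \ref{reg}(i), $\mathcal D$ is bounded in every $C^l(\Omega')$. By interpolation, $\norm f_{C^l(\Omega')}\le C\norm f_{L^2}^\gamma$ for $f\in\mathcal D-\mathcal D$ and each $\gamma<1$. So $\mathcal D$ can be covered by $C\epsilon^{-D}$ balls of radius $\epsilon$ in $C^l(\Omega')$, with centers in $\mathcal D$.

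Suppose that some $\xi\in\mathcal D$ vanishes at $x^{(1)},\dots,x^{(N)}\in\Omega'$. Its zeros have finite order. Hence there are multi-indices $\alpha_i$, directions $k_i$ and an integer $j$ such that
\[
\p^{\alpha_i}\xi(x^{(i)})=0,\qquad|\p_{k_i}\p^{\alpha_i}\xi(x^{(i)})|\ge2/j,\qquad i=1,\dots,N .
\]
There are countably many choices of $(\alpha_i,k_i,j)$, so we may fix one. Take $l=2+\max|\alpha_i|$ and $\epsilon<1/j$. If $\xi$ lies in the ball with center $f$, then each $x^{(i)}$ belongs to
\[
\{x\in\Omega':\ |\p^{\alpha_i}f(x)|\le\epsilon,\ |\p_{k_i}\p^{\alpha_i}f(x)|\ge1/j\}.
\]
This set has measure at most $C\epsilon$. Indeed, divide each line in the direction $k_i$ into intervals of a fixed small length; on any interval that meets the set, $|\p_{k_i}\p^{\alpha_i}f|\ge1/(2j)$. The exceptional $N$-tuples thus lie in a set of measure at most $C\epsilon^{N-D}$, which tends to zero with $\epsilon$.

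Letting $\Omega'$ exhaust $\Omega$, we find that $\mathcal R$ is injective for almost every choice of points. It is continuous by interpolation, and $\cA$ is compact.
\end{proof}

From now on $d=2$, the points are as in Theorem \ref{nodes}, and $I_h$ is a linear operator of finite rank satisfying \eqref{app}. By Tietze's theorem there is a continuous, compactly supported map $\Phi$ from $\R^N$ to the range of $I_h$ such that
\[
\Phi(\mathcal R(u,\theta))=I_hu\qquad\text{for all }(u,\theta)\in\cA .
\]
This map does not depend on the reference solution. Let $\varpi$ be its modulus of continuity. Put
\[
K_0=\sup_\cA\norm{\nabla u}_{L^2},\qquad K_1=1+\sup_\cA\norm{\nabla T}_{L^\infty},
\]
and let $c_1$ be the constant in Ladyzhenskaya's inequality $\norm w_{L^4}^2\le c_1\norm w_{L^2}\norm{\nabla w}_{L^2}$. Once $\Phi$ is available, convergence follows by the energy method of \cite{FJT}.

\begin{theorem}\label{nudge}
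Let $(u,\theta)$ be a trajectory in the global attractor. Let $\Theta(t)$ be measurable, with $|\Theta(t)-\mathcal R(u(t),\theta(t))|\le\epsilon$ for $t\ge0$, where $\epsilon\ge0$. Suppose that
\begin{equation}\label{mu}
\mu\ge2\Big(\frac{c_1^2K_0^2}\nu+\frac{K_1^2}{\kappa\pi^2}+\kappa\pi^2\Big),\qquad\mu c_0^2h^2\le\nu .
\end{equation}
Then \eqref{DA} has a unique global weak solution for any initial data in $H_0\times H_1$. The error $\mathsf E(t)=\norm{u(t)-v(t)}_{L^2}^2+\norm{\theta(t)-\eta(t)}_{L^2}^2$ satisfies
\[
\mathsf E(t)\le e^{-\kappa\pi^2t}\,\mathsf E(0)+\frac{2\mu}{\kappa\pi^2}\,\varpi(\epsilon)^2 .
\]
In particular, with exact readings the error decays at an exponential rate.
\end{theorem}

\begin{proof}
The term $\mu\Phi(\Theta(t))$ is a given bounded force, so existence and uniqueness follow by the Galerkin method as in \cite{AOT,FJT}. Put $w=u-v$, $\xi=\theta-\eta$ and $f=I_hu-\Phi(\Theta)$, so that $\norm f\le\varpi(\epsilon)$; all norms are in $L^2$. The energy identities and \eqref{app} give
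\begin{align*}
\frac12\frac{d\mathsf E}{dt}+\nu\norm{\nabla w}^2+\kappa\norm{\nabla\xi}^2+\mu\norm w^2
&\le(c_1K_0+\mu c_0h)\norm w\norm{\nabla w}\\
&\quad+K_1\norm w\norm\xi+\mu\norm f\norm w .
\end{align*}
By Young's inequality and $\mu c_0^2h^2\le\nu$, the right-hand side is at most
\[
\nu\norm{\nabla w}^2+\frac{\kappa\pi^2}2\norm\xi^2+\Big(\frac{3\mu}4+\frac{c_1^2K_0^2}{2\nu}+\frac{K_1^2}{2\kappa\pi^2}\Big)\norm w^2+\mu\norm f^2 .
\]
Poincar\'e's inequality and \eqref{mu} now yield $\frac{d\mathsf E}{dt}+\kappa\pi^2\mathsf E\le2\mu\varpi(\epsilon)^2$, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Discussion and final remarks}

Theorem \ref{main} says that, for $t_0>0$, the map from the initial state to $\theta(t_0)$ is injective on data with $T\le1$. The temperature of such a solution therefore determines its own future and past. In three dimensions this holds for as long as the solutions are strong, and no assumption of global regularity is made. Buoyancy entered the proof only as a lower order term. The same argument shows that one image of a passive scalar, with the boundary conditions and initial bound of $T$, determines the unforced Navier--Stokes flow that carries it.

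The side walls are essential. In a laterally periodic layer, the shear flow $u=e^{-\nu\pi^2t}\sin(\pi x_2)\,\mathbf e_1$, $\theta=0$, has the same temperature as the state of rest. This flow is not on the attractor. Our method does not decide whether one snapshot determines the state on the attractor of the periodic layer considered in \cite{FJT}.

The uniqueness theorem is qualitative. We have no formula for $\Phi$ and no estimate of $\varpi$, and the use of analytic continuation suggests that the inversion may be badly conditioned. The proof of Theorem \ref{nudge} shows that $\Phi$ may be replaced by a uniform approximation, at the cost of an error of the same order. Finally, \eqref{DA} feeds the readings into the momentum equation. There is thus no conflict with the failures reported in \cite{Altaf,ACB}, where only the temperature equation is nudged.

\end{document}
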